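\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}

\title[A short proof of robust uniqueness]{A short proof of the robust uniqueness of equilibrium states for certain partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mongez and Pacifico on the robust uniqueness of equilibrium states for partially hyperbolic diffeomorphisms with one-dimensional center and minimal unstable foliation. The proof needs only $C^1$ regularity and a weaker entropy gap.
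\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological entropy $h_{top}(f)$ of a homeomorphism $f$ of a compact metric space is the exponential growth rate of the number of orbit segments that can be told apart. Weighting each segment by means of a continuous potential $\phi$ leads to the pressure $P(f,\phi)$. By the variational principle,
\[
P(f,\phi)=\sup_\mu\Big\{h_\mu(f)+\int\phi\,d\mu\Big\},
\]
where $\mu$ ranges over the invariant probability measures, or just over the ergodic ones. A measure that attains the supremum is an \emph{equilibrium state}. One would like to know when there is exactly one, and whether this survives a perturbation of $f$.

Bowen \cite{Bow74} deduced uniqueness from expansivity, specification and bounded distortion. Climenhaga and Thompson \cite{CT16} showed that non-uniform versions of these properties suffice, and Pacifico, Yang and Yang \cite{PYY22} weakened their specification hypothesis further. In \cite{CT21} the method was applied to partially hyperbolic diffeomorphisms with one-dimensional center, under assumptions that are not open.

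Mongez and Pacifico \cite{MP25} obtained a robust result. They considered a $C^{1+}$ diffeomorphism $f$ of this kind with minimal unstable foliation, and a H\"older potential satisfying
\begin{equation}\label{e-MP}
h^u(f)-h^s(f)>\sup\phi-\inf\phi,
\end{equation}
where $h^u$ and $h^s$ are the unstable and stable entropies. They proved that every $C^{1+}$ diffeomorphism $C^1$-close to $f$ has a unique equilibrium state for $\phi$. Their proof uses the criterion of \cite{PYY22}, the Ledrappier--Young formula, Katok's horseshoes, the variational principle and upper semicontinuity for unstable metric entropy, robust entropy expansiveness, and center-stable plaques. Liu and Liao \cite{LL25} followed the same scheme for some centers of higher dimension. A second approach, developed in \cite{MP24} to bound the number of ergodic equilibrium states, relies on uniqueness within a homoclinic class \cite{BCS22}, and hence on coding by countable Markov shifts.

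We use none of these tools, and we prove somewhat more.

\begin{main}\label{t-main}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold $M$, with $TM=E^s\oplus E^c\oplus E^u$, $\dim E^c=1$ and minimal unstable foliation. Let $\phi:M\to\bR$ be H\"older continuous. Assume \eqref{e-MP} or, more generally,
\begin{equation}\label{e-gap}
P(f,\phi)>h^s(f)+\sup\phi.
\end{equation}
Then $f$ has a $C^1$ neighborhood $\cU$ such that $(g,\phi)$ has a unique equilibrium state for every $C^1$ diffeomorphism $g\in\cU$.
\end{main}

Apart from textbook ergodic theory, we quote only the stable manifold theorem for the strong bundles and Katok's description of metric entropy by Bowen balls. The proof rests on two counting estimates. The first (Proposition \ref{p-prefix}) bounds the number of orbit segments of $g$ with little center contraction directly in terms of $h^s(f)$. It takes the place of the Ledrappier--Young formula and of unstable metric entropy. The second (Proposition \ref{p-chains}) bounds the weight of a separated family of center-contracting segments, or of pairs of them, with a constant independent of $g$. It yields both uniqueness and the persistence of the gap, so it takes the place of the abstract criterion and of the horseshoes.

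Several ingredients come from earlier work. The splitting of an orbit segment into a prefix and a good part is essentially that of \cite{CT21}, also used in \cite{MP25}. The bounds of Section \ref{ss-sums} follow \cite{Bow74,CT16}. The idea of proving uniqueness by joining orbits typical for two different equilibrium states, without constructing a Gibbs measure, is due to Climenhaga \cite{Cli15} and Pavlov \cite{Pav19}. Wang and Wu \cite{WW25} carried it over to non-uniform systems with specification at all scales. What we add is the direct proof of the first estimate, the use of the second to obtain robustness, and an arrangement in which one shadowing lemma replaces the center-stable geometry and specification is needed at a single scale.

\subsubsection*{Organization of the paper}
Section \ref{s-prelim} fixes the notation and states the results we quote. Section \ref{s-conseq} shows what a bound on $h^s(f)$ implies for nearby diffeomorphisms. Theorem \ref{t-main} is proved in Section \ref{s-proof}, and Section \ref{s-example} records an application.

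\section{Preliminaries}\label{s-prelim}

\subsection{Entropy and pressure}
All balls are closed. For a homeomorphism $g$ of $M$, write
\[
d_n(x,y)=\max_{0\le k<n}d(g^kx,g^ky),\qquad S_n\phi=\sum_{k=0}^{n-1}\phi\circ g^k .
\]
A set $E$ is \emph{$(n,\delta)$-separated} if $d_n(x,y)>\delta$ for all distinct $x,y\in E$. The pressure is
\[
P(g,\phi)=\sup_{\delta>0}\,\limsup_{n\to\infty}\frac1n\log\sup\Big\{\sum_{x\in E}e^{S_n\phi(x)}: E\text{ is $(n,\delta)$-separated}\Big\}.
\]
It is finite when $g$ is $C^1$. Almost every ergodic component of an equilibrium state is then an equilibrium state, so uniqueness need only be checked among ergodic measures. See \cite{Wal82} for this background.

\begin{theorem}[{\cite[Theorem 1.1]{Kat80}}]\label{t-katok}
Let $\mu$ be ergodic for $g$ and let $0<\gamma<1$. If $N(n,\delta)$ is the least number of $d_n$-balls of radius $\delta$ whose union has measure at least $\gamma$, then
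$h_\mu(g)=\lim_{\delta\to0}\limsup_{n}\frac1n\log N(n,\delta)$.
\end{theorem}

\subsection{Partially hyperbolic systems}\label{ss-PH}

\begin{definition}\label{d-PH}
A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, a Riemannian metric and $\xi<1$ such that $\|Df|_{E^s}\|<\xi$, $\|Df^{-1}|_{E^u}\|<\xi$, and
\[
\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|
\]
for unit vectors $v^s\in E^s$, $v^c\in E^c$, $v^u\in E^u$ based at the same point.
\end{definition}

We use the following standard facts \cite{HPS77}. All $g$ in a $C^1$ neighborhood $\cV$ of $f$ are partially hyperbolic with the same $\xi$, and satisfy $\|Dg^{\pm1}\|\le L$ for some $L\geq1$. The bundles $E^s_g$ and $E^u_g$ are tangent to invariant foliations with complete $C^1$ leaves $W^s_g(x)$ and $W^u_g(x)$. The three bundles depend continuously on $(g,x)$, and so do compact pieces of these leaves, in the $C^1$ topology. We write $d^s,d^u$ for the distances along the leaves and $W^s_g(x,R)$, $W^u_g(x,R)$ for the corresponding \emph{stable} and \emph{unstable balls}, and we usually omit the index $g$. For $\cV$ and $\rho>0$ small enough, and $g\in\cV$:
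\begin{enumerate}
\item[(F1)] $g$ contracts $d^s$, and $g^{-1}$ contracts $d^u$, by the factor $\xi$;
\item[(F2)] if $d^u(y,z)\le\rho$, then $d^u(y,z)\le2d(y,z)$;
\item[(F3)] given $R,\delta>0$, every stable ball of radius $R$ is covered by a bounded number of stable balls of radius $\delta$.
\end{enumerate}
Since $g$ expands $d^u$ by at most $L$, (F2) and induction on $k$ show that if $d^u(y,z)\le\rho$ and $d_n(y,z)\le\rho/(2L)$, then
\begin{equation}\label{e-leaf}
d^u(g^ky,g^kz)\le2d(g^ky,g^kz)\qquad(0\le k<n).
\end{equation}

\subsubsection{Minimal foliations}\label{ss-minimal}
The unstable foliation of $f$ is \emph{minimal} if all its leaves are dense. In that case, given $\delta>0$, each $x$ is the center of an unstable ball that is $\delta/2$-dense in $M$. By continuity of the leaves and compactness of $M$, there is $R>0$ such that $W^u_g(x,R)$ is $\delta$-dense for every $x\in M$ and every $g$ close enough to $f$.

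\subsection{Unstable and stable entropy}
Let $N^u(f,\eta,n,x,\delta)$ be the largest cardinality of a subset of $W^u_f(x,\delta)$ in which any two distinct points $y,z$ satisfy $\max_{0\le k<n}d^u(f^ky,f^kz)\geq\eta$. Following \cite{HHW17}, put
\[
h^u(f)=\lim_{\delta\to0}\,\sup_{x\in M}\,\lim_{\eta\to0}\,\limsup_{n\to\infty}\frac1n\log N^u(f,\eta,n,x,\delta),\qquad h^s(f)=h^u(f^{-1}).
\]
For small $\delta$ and $\eta$, such a subset is $(n,\eta/3)$-separated by \eqref{e-leaf}. Hence
\[
P(f,\phi)\geq h_{top}(f)+\inf\phi\geq h^u(f)+\inf\phi,
\]
and so \eqref{e-MP} implies \eqref{e-gap}.

\section{Consequences of $h^s(f)<b$}\label{s-conseq}

In this section $f$ is partially hyperbolic with $\dim E^c=1$, and $b>h^s(f)$. Fix $a>h^s(f)$ and $r>0$ such that
\begin{equation}\label{e-r}
a+4r\dim M\le b\qquad\text{and}\qquad\xi e^{4r}<1.
\end{equation}

We first adjust the metric, which affects neither the hypotheses nor the conclusion of Theorem \ref{t-main}. Let $\pi^{cs}$ be the projection onto $E^s\oplus E^c$ along $E^u$. Keep the metric on each of the three bundles of $f$ and declare them orthogonal. For this continuous metric, $\|Df_x\circ\pi^{cs}\|=\|Df|_{E^c(x)}\|$. We fix a smooth metric so close to it that Definition \ref{d-PH} holds with the same $\xi$, and
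\begin{equation}\label{e-metric}
\|Dg_x\circ\pi^{cs}\|<e^{r/2}\|Dg|_{E^c(x)}\|\qquad(x\in M)
\end{equation}
for $g=f$, and hence for all $g$ near $f$. We arrange the same for $g^{-1}$, with $E^s$ and $E^u$ interchanged. Take $\cV$, $L$ and $\rho$ as in Section \ref{ss-PH} for this metric.

The first lemma is a covering version of the upper semicontinuity of stable entropy (compare \cite{Yan21}). Its compactness argument goes back to \cite{Bow72}.

\begin{lemma}\label{l-stable}
After shrinking $\cV$, for every $g\in\cV$ and $\delta>0$ there is $Q$ such that each set $g^{-n}W^s(y,\delta)$, with $y\in M$ and $n\geq0$, is covered by at most $Qe^{an}$ stable balls of radius $\delta$.
\end{lemma}

\begin{proof}
By (F3) it is enough to treat one value of $\delta$. Since $h^s(f)<a$, we can choose $\delta$ so that each $x$ has an integer $m\geq1$ with $N^u(f^{-1},\delta/2,m+1,x,\delta)\le e^{am}$. A maximal separated set is spanning, so $f^{-m}W^s_f(x,\delta)$ is covered by at most $e^{am}$ stable balls of radius $\delta/2$. By continuity of the leaves, for $(g,y)$ near $(f,x)$ the set $g^{-m}W^s_g(y,\delta)$ is covered by at most $e^{am}$ stable balls of radius $\delta$. As $M$ is compact, we can shrink $\cV$ and find $m_0$ so that every $(g,y)\in\cV\times M$ has this property for some $1\le m\le m_0$.

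Let $\theta_n$ be the supremum over $y$ of the least number of stable balls of radius $\delta$ covering $g^{-n}W^s(y,\delta)$. It is finite by (F3), and $\theta_n\le\max_{1\le m\le m_0}e^{am}\theta_{n-m}$ for $n\geq m_0$. Hence $e^{-an}\theta_n$ is bounded.
\end{proof}

For $\sigma\in\bR$ and $n\geq0$, put
\[
\Lambda_n(g,\sigma)=\{x\in M:\|Dg^k|_{E^c(x)}\|<e^{\sigma k}\text{ for }1\le k\le n\},
\]
and let $\Lambda_\infty(g,\sigma)=\bigcap_n\Lambda_n(g,\sigma)$. The next lemma is a finite-time form of the classical shadowing construction.

\begin{lemma}\label{l-slide}
After shrinking $\cV$ and $\rho$, there is $C\geq1$ with the following property. Let $g\in\cV$, $\sigma\le3r$ and $\kappa=e^{\sigma+r}$. If $x\in\Lambda_n(g,\sigma)$ and $\kappa^kd(x,y)\le\rho$ for $0\le k\le n$, then there is $z\in W^u(y,Cd(x,y))$ such that
\[
d(g^kx,g^kz)\le C\kappa^kd(x,y)\qquad(0\le k\le n).
\]
The same holds with $g^{-1}$ and $W^s$ in place of $g$ and $W^u$.
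\end{lemma}

\begin{proof}
We start with a single step. We claim that, for $\cV$ and $\rho$ small, there is $C_0$ such that whenever $d(x,y)\le\rho$, some $y'\in W^u(gy)$ satisfies
\begin{equation}\label{e-step}
d^u(gy,y')\le C_0\,d(x,y),\qquad d(gx,y')\le e^r\|Dg|_{E^c(x)}\|\,d(x,y).
\end{equation}
Write $y=\exp_xv$ with $\|v\|=d(x,y)$, and split $v=v^{cs}+v^u$ along the bundles of $g$. The error terms below refer to the limit $(g,\|v\|)\to(f,0)$ and are uniform in $x$. In the exponential chart at $gx$, the point $gy$ is
\[
Dg\,v^{cs}+Dg\,v^u+o(\|v\|).
\]
Within distance $O(\|v\|)$ of the origin, the unstable leaves make an angle $o(1)$ with $E^u(gx)$. So we can move from $gy$ inside its leaf, along a path of length $O(\|v\|)$, changing the $E^u(gx)$-component by $-Dg\,v^u$ and the complementary component by $o(\|v\|)$. We arrive at a point $y'=Dg\,v^{cs}+o(\|v\|)$. Now \eqref{e-step} follows from \eqref{e-metric} and $\|Dg|_{E^c}\|\geq1/L$.

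Put $y_0=y$, and obtain $y_{k+1}$ by applying \eqref{e-step} to the pair $(g^kx,y_k)$. This is allowed for $k<n$: since $\dim E^c=1$ the center norms multiply, so by induction
\[
d(g^kx,y_k)\le e^{rk}\|Dg^k|_{E^c(x)}\|\,d(x,y)\le\kappa^kd(x,y)\le\rho\qquad(0\le k\le n).
\]
Let $z=g^{-n}y_n$. By (F1) and \eqref{e-r},
\[
d^u(y_k,g^kz)\le\sum_{j=k}^{n-1}\xi^{j+1-k}d^u(gy_j,y_{j+1})\le\frac{C_0}{1-\xi e^{4r}}\,\kappa^kd(x,y).
\]
So $C=1+C_0/(1-\xi e^{4r})$ works. The argument for $g^{-1}$ is identical.
\end{proof}

The constants $\rho$ and $C$ are now fixed. For $g\in\cV$ define
\[
\cG_n=\Lambda_n(g,-2r),\qquad\cG_\infty=\Lambda_\infty(g,-2r),\qquad\cP_n=g^{-n}\Lambda_n(g^{-1},3r).
\]
We call the orbit segment $(x,n)=(x,gx,\dots,g^{n-1}x)$ \emph{good} if $x\in\cG_n$, and a \emph{prefix} if $x\in\cP_n$. The center expands only slowly when a prefix is followed backwards. For this reason a small number of stable balls suffices to shadow all prefixes.

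\begin{proposition}\label{p-prefix}
For $g\in\cV$ and $0<\delta\le\rho$ there is $Q'$ such that, for every $n\geq1$, the set $\cP_n$ is covered by at most $Q'e^{bn}$ $d_n$-balls of radius $2\delta$.
\end{proposition}

\begin{proof}
Choose a $(\delta e^{-4rn}/C)$-dense set $Y\subset M$ with $O(e^{4rn\dim M})$ points. Given $x\in\cP_n$, apply Lemma \ref{l-slide} for $g^{-1}$, with $\sigma=3r$, to $g^nx$ and a nearest point $y\in Y$. We get $z\in W^s(y,\delta)$ with $d_n(x,g^{-n}z)\le\delta$. Thus $\cP_n$ lies within $d_n$-distance $\delta$ of $\bigcup_{y\in Y}g^{-n}W^s(y,\delta)$. By Lemma \ref{l-stable} and \eqref{e-r}, this union is covered by $O(e^{bn})$ stable balls of radius $\delta$. By (F1), each of them lies in a $d_n$-ball of radius $\delta$.
\end{proof}

\begin{corollary}\label{c-good}
If $g\in\cV$ and $\mu$ is ergodic with $h_\mu(g)>b$, then $\mu(\cG_\infty)>0$.
\end{corollary}

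\begin{proof}
Let $\lambda=\int\log\|Dg|_{E^c}\|\,d\mu$. We use the simplest form of the Pliss lemma: if $\lambda<\sigma$, then $\mu(\Lambda_\infty(g,\sigma))>0$. Indeed, for almost every $x$ the sequence $\log\|Dg^j|_{E^c(x)}\|-\sigma j$, $j\geq0$, tends to $-\infty$. If $p$ is the last index at which it is maximal, then $g^px\in\Lambda_\infty(g,\sigma)$.

Suppose $\lambda>-3r$. Applying this to $g^{-1}$ gives $\mu(\cP_n)\geq\mu(\Lambda_\infty(g^{-1},3r))>0$ for all $n$. Proposition \ref{p-prefix} and Theorem \ref{t-katok} then give $h_\mu(g)\le b$, a contradiction. So $\lambda\le-3r<-2r$, and therefore $\mu(\cG_\infty)>0$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-proof}

Let $f$ and $\phi$ be as in Theorem \ref{t-main}. By \eqref{e-gap} there is $b>h^s(f)$ such that
\begin{equation}\label{e-star}
P(g,\phi)>b+\sup\phi
\end{equation}
holds for $g=f$. We apply Section \ref{s-conseq} with this $b$ and fix the scale
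\[
\varepsilon=\frac{\rho}{2L(C+1)}.
\]
We will show that every $g\in\cV$ satisfying \eqref{e-star} has a unique equilibrium state, and then that \eqref{e-star} holds near $f$. Throughout, $g\in\cV$.

\subsection{The decomposition}

\begin{lemma}\label{l-decomp}
For every $n\geq1$ we have $M=\bigcup_{p=0}^n\big(\cP_p\cap g^{-p}\cG_{n-p}\big)$.
\end{lemma}

\begin{proof}
Given $x$, let $p$ be the last index $j\in\{0,\dots,n\}$ that maximizes $\log\|Dg^j|_{E^c(x)}\|+2rj$. Comparison with later indices gives $g^px\in\cG_{n-p}$. Comparison with earlier ones gives $\|Dg^{-k}|_{E^c(g^px)}\|\le e^{2rk}$ for $1\le k\le p$, so $x\in\cP_p$.
\end{proof}

\subsection{Bowen's property and expansivity}

\begin{lemma}\label{l-bowen}
If $x\in\cG_n$ and $d_n(x,y)\le\varepsilon$, then
\begin{equation}\label{e-close}
d(g^kx,g^ky)\le\rho\,(e^{-rk}+\xi^{n-1-k})\qquad(0\le k<n).
\end{equation}
Consequently, for each H\"older function $\psi$ there is $K_\psi$, independent of $g$, $n$, $x$ and $y$, such that $|S_n\psi(x)-S_n\psi(y)|\le K_\psi$.
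\end{lemma}

\begin{proof}
Lemma \ref{l-slide} with $\sigma=-2r$ gives $z\in W^u(y,C\varepsilon)$ such that $d(g^kx,g^kz)\le C\varepsilon e^{-rk}\le\rho e^{-rk}$. Then $d_n(y,z)\le(C+1)\varepsilon=\rho/(2L)$, so $d^u(g^{n-1}y,g^{n-1}z)\le\rho$ by \eqref{e-leaf}. By (F1), $d(g^ky,g^kz)\le\rho\xi^{n-1-k}$, which proves \eqref{e-close}. The last assertion follows by summing two geometric series.
\end{proof}

\begin{corollary}\label{c-generator}
Let $\mu$ be ergodic with $h_\mu(g)>b$, and let $\alpha$ be a finite Borel partition of $M$ into sets of $d_n$-diameter at most $\varepsilon$. Then $nh_\mu(g)\le H_\mu(\alpha)$.
\end{corollary}

\begin{proof}
By Corollary \ref{c-good}, almost every $x$ satisfies $g^{-m}x\in\cG_\infty$ for infinitely many $m>0$. Take such an $x$, and suppose that $y$ has the same two-sided $\alpha$-itinerary under $g^n$. Then $d(g^kx,g^ky)\le\varepsilon$ for all $k\in\bZ$. Applying \eqref{e-close} to the segments $(g^{-m}x,2m+1)$ gives $d(x,y)\le\rho(e^{-rm}+\xi^m)$ for arbitrarily large $m$, so $y=x$. Thus $\alpha$ is a generator for $(g^n,\mu)$, and $nh_\mu(g)=h_\mu(g^n,\alpha)\le H_\mu(\alpha)$ by the Kolmogorov--Sinai theorem.
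\end{proof}

\subsection{Specification for good segments}
Minimality is used only in the next lemma.

\begin{lemma}\label{l-spec}
After shrinking $\cV$, there is an integer $\tau\geq1$, independent of $g\in\cV$, with the following property. Given good segments $(x_1,n_1),\dots,(x_q,n_q)$, put $t_i=\sum_{j<i}(n_j+\tau)$. Then some $z\in M$ satisfies $d_{n_i}(g^{t_i}z,x_i)\le\varepsilon/8$ for all $i$.
\end{lemma}

\begin{proof}
Let $\delta=(1-\xi)\varepsilon/(16(C+1))$. By Section \ref{ss-minimal} we may assume that all unstable balls of some radius $R$ are $\delta$-dense, for all $g\in\cV$. Choose $\tau$ with $\xi^\tau R\le\delta$.

We construct points $z_i$ with $d_{n_i}(g^{t_i}z_i,x_i)\le C\delta$, starting from $z_1=x_1$. Given $z_i$, choose $y\in W^u(g^{t_{i+1}}z_i,R)$ with $d(y,x_{i+1})\le\delta$. Lemma \ref{l-slide} gives a point of $W^u(y,C\delta)$ within $d_{n_{i+1}}$-distance $C\delta$ of $x_{i+1}$. We define $z_{i+1}$ so that $g^{t_{i+1}}z_{i+1}$ is this point. Going back $\tau$ steps,
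\[
d^u(g^{t_i+n_i}z_i,g^{t_i+n_i}z_{i+1})\le\xi^\tau(R+C\delta)\le(C+1)\delta.
\]
Hence, for $t<t_i+n_i$,
\[
d(g^tz_i,g^tz_q)\le\sum_{j=i}^{q-1}(C+1)\delta\,\xi^{t_j+n_j-t}\le\frac{(C+1)\delta}{1-\xi}=\frac{\varepsilon}{16}.
\]
Since also $C\delta\le\varepsilon/16$, we can take $z=z_q$.
\end{proof}

The neighborhood $\cV$ is now fixed. A \emph{chain} is a finite sequence $w=((x_i,n_i))_i$ of good segments with $n_i\geq1$. Its \emph{length} is $\sum_i(n_i+\tau)$, and we put $\Phi(w)=\sum_iS_{n_i}\phi(x_i)$. Its position at a time $t\in[t_i,t_i+n_i)$ is $w(t)=g^{t-t_i}x_i$; at other times $w(t)$ is undefined. A family of chains is \emph{separated} if, for any two distinct members $w$ and $w'$, there is a time $t$ at which both positions are defined and $d(w(t),w'(t))>\varepsilon/2$. Set
\[
\Theta=\exp\big(2K_\phi+2\tau\|\phi\|_\infty\big),
\]
and note that $\Theta$ does not depend on $g$.

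\begin{proposition}\label{p-chains}
Let $\cW$ be a finite separated family of chains of length $T$, each made of one or two segments. Then
\[
\sum_{w\in\cW}e^{\Phi(w)}\le\Theta\,e^{TP(g,\phi)}.
\]
\end{proposition}

\begin{proof}
For each $(w_1,\dots,w_m)\in\cW^m$, apply Lemma \ref{l-spec} to the concatenation of these chains. It has at most $2m$ segments, each followed by a gap of length $\tau$. By Lemma \ref{l-bowen}, the resulting point $z$ satisfies
\[
e^{S_{mT}\phi(z)}\geq\Theta^{-m}e^{\Phi(w_1)+\dots+\Phi(w_m)}.
\]
Since $\cW$ is separated, different $m$-tuples give points at $d_{mT}$-distance greater than $\varepsilon/2-2\cdot\varepsilon/8=\varepsilon/4$. So there is an $(mT,\varepsilon/4)$-separated set over which the sum of $e^{S_{mT}\phi}$ is at least $(\Theta^{-1}\sum_{w}e^{\Phi(w)})^m$. Let $m\to\infty$ in the definition of the pressure.
\end{proof}

\subsection{Sets of positive measure have large weight}\label{ss-sums}
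In this subsection and the next we fix $g\in\cV$ satisfying \eqref{e-star} and write $P=P(g,\phi)$. Every equilibrium state has entropy at least $P-\sup\phi>b$, so Corollaries \ref{c-good} and \ref{c-generator} apply to the ergodic ones.

For a Borel set $A$ and $n\geq1$, let
\[
Z_n(A)=\inf_\alpha\sum_{U\in\alpha}\sup_Ue^{S_n\phi},
\]
where $\alpha$ ranges over the finite covers of $A$ by Borel sets of $d_n$-diameter at most $\varepsilon$. Partitions of $A$ give the same infimum. The set function $Z_n$ is monotone and subadditive, and with the convention $Z_0=1$ we have $Z_{p+q}(A\cap g^{-p}B)\le Z_p(A)Z_q(B)$.

If $A\subset\cG_n$ and $E$ is a maximal $(n,\varepsilon/2)$-separated subset of $A$, then the $d_n$-balls of radius $\varepsilon/2$ centered in $E$ cover $A$. So Lemma \ref{l-bowen} gives
\begin{equation}\label{e-ZE}
Z_n(A)\le e^{K_\phi}\sum_{x\in E}e^{S_n\phi(x)}.
\end{equation}

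\begin{lemma}\label{l-upper}
There is $D\geq1$ such that $Z_n(M)\le De^{nP}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
By \eqref{e-ZE} and Proposition \ref{p-chains} for chains of one segment, $Z_q(\cG_q)=O(e^{qP})$. By Proposition \ref{p-prefix} with $\delta=\varepsilon/4$, we have $Z_p(\cP_p)=O(e^{p(b+\sup\phi)})$. Lemma \ref{l-decomp} now gives
\[
Z_n(M)\le\sum_{p=0}^nZ_p(\cP_p)Z_{n-p}(\cG_{n-p})\le\mathrm{const}\cdot e^{nP}\sum_{p\geq0}e^{p(b+\sup\phi-P)},
\]
and the series converges by \eqref{e-star}.
\end{proof}

\begin{proposition}\label{p-lower}
For every $\gamma>0$ there is $c>0$ with the following property. Let $\mu$ be an ergodic equilibrium state and let $A\subset\cG_\infty$ be a Borel set with $\mu(A)\geq\gamma$. Then for every $n\geq1$ there is an $(n,\varepsilon/2)$-separated set $E\subset A$ with
\[
\sum_{x\in E}e^{S_n\phi(x)}\geq ce^{nP}.
\]
\end{proposition}

\begin{proof}
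Let $\alpha$ be the union of finite Borel partitions of $A$ and of $A^c$ into sets of $d_n$-diameter at most $\varepsilon$. Omitting terms of measure zero, Corollary \ref{c-generator} gives
\[
nP\le H_\mu(\alpha)+\int S_n\phi\,d\mu\le\sum_{U\in\alpha}\mu(U)\log\frac{\sup_Ue^{S_n\phi}}{\mu(U)}.
\]
Apply Jensen's inequality separately to the atoms in $A$ and to those in $A^c$, and take the infimum over $\alpha$. This yields
\[
nP\le\log2+\mu(A)\log Z_n(A)+\mu(A^c)\log Z_n(A^c).
\]
Since $Z_n(A^c)\le De^{nP}$, we get $Z_n(A)\geq(2D)^{-1/\gamma}e^{nP}$. Now use \eqref{e-ZE}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{p-unique}
If $g\in\cV$ satisfies \eqref{e-star}, then $(g,\phi)$ has exactly one equilibrium state.
\end{proposition}

\begin{proof}
\emph{Existence.} Take ergodic measures $\mu_j$ with $h_{\mu_j}(g)+\int\phi\,d\mu_j\to P$ that converge to some $\mu$ in the weak$^*$ topology. By \eqref{e-star}, $h_{\mu_j}(g)>b$ for large $j$. Let $\alpha$ be a finite partition into Borel sets of diameter at most $\varepsilon$ with $\mu$-null boundaries. By Corollary \ref{c-generator},
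\[
h_{\mu_j}(g)\le\frac1nH_{\mu_j}\Big(\bigvee_{k=0}^{n-1}g^{-k}\alpha\Big).
\]
Letting $j\to\infty$ and then $n\to\infty$ gives $\limsup_jh_{\mu_j}(g)\le h_\mu(g)$. So $\mu$ is an equilibrium state.

\emph{Uniqueness.} Suppose that $\mu\neq\nu$ are ergodic equilibrium states. We consider chains that follow $\mu$ first and $\nu$ afterwards. Each choice of the switching time will contribute a definite weight, and there will be too many choices for Proposition \ref{p-chains}.

Choose a Lipschitz function $\psi$ with $\int\psi\,d\nu<0<\int\psi\,d\mu$. Put
\[
\gamma=\tfrac12\min\{\mu(\cG_\infty),\nu(\cG_\infty)\}>0,
\]
take $c$ from Proposition \ref{p-lower}, and fix an integer $k>\Theta c^{-2}e^{2\tau P}$. By the ergodic theorem there is $\ell\geq1$ such that
\[
\mu\{S_\ell\psi>K_\psi\}\geq1-\gamma/k,\qquad\nu\{S_\ell\psi<0\}\geq1-\gamma.
\]
Let $n=\ell+\tau$ and
\[
A=\cG_\infty\cap\bigcap_{j=1}^kg^{-jn}\{S_\ell\psi>K_\psi\},\qquad B=\cG_\infty\cap\{S_\ell\psi<0\}.
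\]
Then $\mu(A)\geq\gamma$ and $\nu(B)\geq\gamma$. For $1\le j\le k$ put $n_j=jn-\tau\geq\ell$, and let $E_j\subset A$ and $F_j\subset B$ be $(n_j,\varepsilon/2)$-separated sets given by Proposition \ref{p-lower}. Define
\[
\cW_j=\big\{\big((x,n_j),(y,n_{k+1-j})\big):x\in E_j,\ y\in F_{k+1-j}\big\}.
\]
This is a separated family of chains of length $T=(k+1)n$, whose second segments begin at time $jn$. Moreover,
\[
\sum_{w\in\cW_j}e^{\Phi(w)}\geq c^2e^{(T-2\tau)P}.
\]

Now let $w\in\cW_j$ and $w'\in\cW_{j'}$ with $j<j'$. During the times $jn\le t<jn+\ell$, the chain $w$ runs through a segment $(y,\ell)$ with $y\in B$. Since $jn+\ell=n_{j+1}\le n_{j'}$, the chain $w'$ is still in its first segment, so it runs through $(g^{jn}x',\ell)$ with $x'\in A$. We have $y\in\cG_\ell$ and
\[
S_\ell\psi(g^{jn}x')-S_\ell\psi(y)>K_\psi,
\]
so Lemma \ref{l-bowen} forces $d_\ell(y,g^{jn}x')>\varepsilon$. Thus the disjoint union $\cW_1\cup\dots\cup\cW_k$ is separated. Proposition \ref{p-chains} gives $kc^2e^{(T-2\tau)P}\le\Theta e^{TP}$, contrary to the choice of $k$.
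\end{proof}

\subsection{Robustness}

\begin{proof}[End of the proof of Theorem \ref{t-main}]
By Proposition \ref{p-unique}, it remains to prove \eqref{e-star} for all $g$ near $f$. Put $\beta=b+\sup\phi$. Since $P(f,\phi)>\beta$, the map $f$ has an ergodic equilibrium state, and Proposition \ref{p-lower} applies to it with $A=\Lambda_\infty(f,-2r)$. Choose $n$ so large that $ce^{nP(f,\phi)}>\Theta e^{(n+\tau)\beta}$. We obtain a finite set $E$ such that, for $g=f$,
\[
E\subset\Lambda_n(g,-2r),\qquad E\text{ is $(n,\varepsilon/2)$-separated},\qquad\sum_{x\in E}e^{S_n\phi(x)}>\Theta e^{(n+\tau)\beta}.
\]
With $E$ and $n$ fixed, these are finitely many strict inequalities between quantities that depend continuously on $g$ in the $C^1$ topology. So they hold on a neighborhood $\cU\subset\cV$ of $f$. For $g\in\cU$, Proposition \ref{p-chains} bounds the last sum by $\Theta e^{(n+\tau)P(g,\phi)}$. Hence $P(g,\phi)>\beta$, which is \eqref{e-star}.
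\end{proof}

\section{Derived from Anosov diffeomorphisms}\label{s-example}

Let $f$ be a partially hyperbolic diffeomorphism of $\bT^3$ isotopic to a linear automorphism with eigenvalues $0<\lambda_s<1<\lambda_c<\lambda_u$. Mongez and Pacifico show in \cite[Section 5]{MP25} that $h^s(f)>h^u(f)$. Suppose that the stable foliation of $f$ is minimal; a sufficient condition is given in \cite{RUY22}. Then Theorem \ref{t-main} applies to $f^{-1}$ and to any H\"older potential $\phi$ with $\sup\phi-\inf\phi<h^s(f)-h^u(f)$. A diffeomorphism and its inverse have the same equilibrium states. Hence $(g,\phi)$ has a unique equilibrium state for every $g$ in a $C^1$ neighborhood of $f$, with no H\"older condition on $Df$ or $Dg$.

\end{document}
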